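\documentclass[pra,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newenvironment{proof}{\noindent\textbf{Proof. }}{\hfill$\square$\medskip}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\ox}{\otimes}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\mat}[1]{\begin{bmatrix}#1\end{bmatrix}}

\begin{document}

\title{Exact detection of genuine tripartite entanglement from two bipartite states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We decide, for every pair of two-qubit states $\alpha_{AC_1}$ and $\beta_{BC_2}$, whether
their tensor product is a genuinely entangled state of $A$, $B$ and $C=C_1C_2$. This happens
exactly when the product is not a PPT mixture, and exactly when the product of the two
concurrences exceeds an explicit threshold. We also find the exact region for two Werner states
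of any dimensions. Further, we show that a state gives genuine entanglement with every entangled
partner only if its range is not spanned by product vectors. Finally we solve the tree networks
of three two-qubit Werner states, where PPT mixtures no longer give the true threshold.
\end{abstract}

\maketitle

\section{Introduction}

Genuine multipartite entanglement is a resource for multiparty cryptography, metrology and
computation. The simplest way to distribute it is to use bipartite sources. One source prepares
$\alpha_{AC_1}$, another prepares $\beta_{BC_2}$, and a central party holds $C=C_1C_2$. It is
then natural to ask when $\alpha\ox\beta$ is a genuinely entangled (GE) state of $A$, $B$ and $C$.

Shen and Chen conjectured that this is so whenever $\alpha$ and $\beta$ are entangled
\cite{SC}. They proved it when both states have rank two, and when one of the ranges is not
spanned by product vectors. Sun and Chen verified it for two-qubit Werner states with parameters
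between $-1$ and about $-0.94$ \cite{Sun1}, and for certain entanglement-breaking ranges
\cite{Sun2}. Contreras-Tejada, Palazuelos and de Vicente disproved the conjecture \cite{CPV}.
For two equal two-qubit Werner states of visibility $v$, they showed biseparability for
$v\le(1+2\sqrt2)/7\approx0.547$ and genuine entanglement for $v>1/\sqrt3\approx0.577$. Antipin
gave sufficient conditions from entangled subspaces \cite{Ant}. Recently Qiu, Tong and Yu
determined when a tree network of isotropic states is a mixture of states with positive partial
transpose (PPT) \cite{QTY}. A PPT mixture may still be GE, so their result does not by itself
locate the boundary of the biseparable set. As far as we know, that boundary has not been found
for general two-qubit sources.

In this paper we find it. Our main result, Theorem \ref{th:main}, is a closed-form necessary and
sufficient condition for two arbitrary two-qubit states. It assumes no symmetry, and it shows
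that for these products every PPT mixture is biseparable. We then go beyond two qubit pairs in
three ways.
\begin{itemize}
\item Theorem \ref{th:werner} gives the exact region for Werner states of all dimensions, also
under global white noise. It replaces both ranges in the main theorem of \cite{Sun1} by optimal
ones and closes the gap left in \cite{CPV}.
\item Theorem \ref{th:range} is the converse of the range theorem of \cite{SC}. It identifies the
states $\alpha$ for which the conjecture is true. This settles the case of PPT entangled states
left open in \cite{Sun1}.
\item Theorem \ref{th:three} gives the exact region for three two-qubit Werner states on a tree.
It is strictly larger than the region of \cite{QTY}, which is optimal among tests based on PPT
mixtures.
\end{itemize}

The paper is arranged as follows. Sec.~\ref{sec:pre} fixes the notation and reduces the problem
to Bell-diagonal states. Sec.~\ref{sec:main} proves the main result. Sec.~\ref{sec:beyond}
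treats higher dimensions and four parties, and Sec.~\ref{sec:con} concludes. A lemma on
$3\times3$ matrices is proved in the Appendix.

\section{Preliminaries}
\label{sec:pre}

All systems are finite dimensional, and we do not always normalize states. A multipartite state
is \emph{biseparable} if it is a sum of states, each separable across some bipartition.
Otherwise it is GE. It is a \emph{PPT mixture} if it is a sum of states, each PPT across some
bipartition \cite{JMG}. Every biseparable state is a PPT mixture. Both classes are closed convex
cones and are preserved by local operators. In a tensor product the first factor acts on $AC_1$
and the second on $BC_2$. If either factor is separable, then the product is biseparable.

Let $\Phi_0,\dots,\Phi_3$ be the projectors onto the four Bell states. We use three standard
facts.
\begin{itemize}
\item[(B1)] $\Phi_i+\Phi_k$ is separable for $i\ne k$.
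\item[(B2)] The partial transpose of $I-2\Phi_k$ is twice a Bell projector.
\item[(B3)] For every permutation $\pi$, the state $\sum_i\Phi_i\ox\Phi_{\pi(i)}$ is separable
across $C|AB$. For the identity permutation this is Smolin's state \cite{Smo}. The general case
follows because local unitaries realize all permutations of the Bell projectors.
\end{itemize}

The \emph{Wootters numbers} $\lambda_0\ge\lambda_1\ge\lambda_2\ge\lambda_3\ge0$ of a two-qubit
state $\alpha$ are the square roots of the eigenvalues of
$\alpha(\sigma_y\ox\sigma_y)\alpha^*(\sigma_y\ox\sigma_y)$. We denote those of $\beta$ by
$\mu_0\ge\dots\ge\mu_3$ and set
\[
\Lambda=\lambda_1+\lambda_2+\lambda_3,\qquad M=\mu_1+\mu_2+\mu_3,\qquad
\alpha_\lambda=\sum_i\lambda_i\Phi_i,\qquad \beta_\mu=\sum_j\mu_j\Phi_j .
\]
The state $\alpha$ is entangled if and only if $\lambda_0>\Lambda$. Its concurrence is then
$\mathcal C(\alpha)=\lambda_0-\Lambda$ \cite{Woo}. The next lemma rests on the filtering normal
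form of \cite{VDD,Cen}. We include a proof that covers the degenerate states.

\begin{lemma}
\label{le:normal}
The state $\alpha\ox\beta$ is biseparable (respectively, a PPT mixture) if and only if
$\alpha_\lambda\ox\beta_\mu$ is.
\end{lemma}

\begin{proof}
Equip $\mathbb C^2\ox\mathbb C^2$ with the symmetric bilinear form
$(y,z)=y^T(\sigma_y\ox\sigma_y)z$. Its isotropic vectors are the product vectors. Its special
orthogonal group consists of the operators $L_1\ox L_2$ with $\det L_1=\det L_2=1$. With
suitable phases, the Bell vectors $b_0,\dots,b_3$ are orthonormal for this form.

By \cite{Woo} we can write $\alpha=\sum_i|z_i\rangle\langle z_i|$ with
$(z_i,z_j)=\lambda_i\delta_{ij}$. Extend the vectors $z_i/\sqrt{\lambda_i}$ with $\lambda_i>0$
to an orthonormal basis. After changing one sign if necessary, some $L_1\ox L_2$ maps this basis
to $b_0,\dots,b_3$. It maps $\alpha$ to $\alpha_\lambda+Z$, where $Z$ comes from the $z_i$ with
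$\lambda_i=0$. The range $V$ of $Z$ is totally isotropic, so $Z$ is separable.

The space $V$ lies in the nondegenerate span of the $b_i$ with $\lambda_i=0$. In that span,
choose a totally isotropic subspace $V'$ dual to $V$. Multiply $V$ by $\sqrt\epsilon$ and $V'$
by $1/\sqrt\epsilon$, and fix the orthogonal complement of $V\oplus V'$. This map is special
orthogonal. Hence $\alpha$ is equivalent to $\alpha_\lambda+\epsilon Z$ under invertible local
operators, for every $\epsilon>0$. The same holds for $\beta$.

Letting $\epsilon\to0$ proves the ``only if'' part. The ``if'' part holds because every term
containing $Z$, or its counterpart for $\beta$, is biseparable.
\end{proof}

For real matrices we write $\langle g,m\rangle=\sum_{ij}g_{ij}m_{ij}$, and $g\ge h$ is meant
entrywise. A \emph{line} is a row or a column. A \emph{diagonal} is the set of positions of the
ones in a permutation matrix. The matrix units are $E_{ij}$. A \emph{domino} is a sum of two
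distinct matrix units in a common line.

\section{Genuine entanglement of the tensor product of two two-qubit states}
\label{sec:main}

In this section we state and prove the main result. Consider the matrices
\begin{gather*}
g_1=\mat{0&0&0\\0&0&0\\1&1&1},\quad
g_2=\mat{0&0&0\\0&1&1\\0&1&1},\quad
g_3=\frac15\mat{-1&1&1\\1&3&3\\1&3&3},\quad
g_4=\frac12\mat{-1&1&1\\1&0&0\\1&3&3},\\
g_5=\mat{-1&1&1\\1&0&0\\1&2&2},\quad
g_6=\frac13\mat{-1&1&1\\1&-1&3\\3&1&5},\quad
g_7=\mat{-1&1&1\\1&-1&1\\1&1&3}.
\end{gather*}
Let $\cL$ be the finite set obtained from them by permuting rows, permuting columns and
transposing. Define
\begin{equation}
\gamma=\min_{g\in\cL}\ \sum_{i,j=1}^3g_{ij}\lambda_i\mu_j .
\end{equation}

\begin{theorem}
\label{th:main}
Let $\alpha_{AC_1}$ and $\beta_{BC_2}$ be entangled two-qubit states. The following are
equivalent.

(i) $\alpha\ox\beta$ is GE.

(ii) $\alpha\ox\beta$ is not a PPT mixture.

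(iii) $\mathcal C(\alpha)\,\mathcal C(\beta)>\Lambda M+\gamma$.
\end{theorem}

The proof needs two lemmas. The first turns each member of $\cL$ into a witness. The second
shows that no other witness is needed.

For $g\in\cL$, let $\hat g$ be the $4\times4$ matrix, indexed by $0,\dots,3$, with
$\hat g_{00}=-1$, $\hat g_{0j}=\hat g_{i0}=1$ and $\hat g_{ij}=g_{ij}$ for $i,j\ge1$. Put
$W_g=\sum_{i,j=0}^3\hat g_{ij}\,\Phi_i\ox\Phi_j$.

\begin{lemma}
\label{le:witness}
We have $\tr(W_g\sigma)\ge0$ for every $g\in\cL$ and every PPT mixture $\sigma$.
\end{lemma}

\begin{proof}
We may assume that $\sigma$ is PPT across one bipartition. Let
$x_{ij}=\tr[\sigma(\Phi_i\ox\Phi_j)]\ge0$, so that $\tr(W_g\sigma)=\langle\hat g,x\rangle$. Let
$e_0,\dots,e_3$ be the standard basis of $\mathbb R^4$, and let $u_k=(1,1,1,1)^T-2e_k$. Then
$\sum_i(u_k)_i\Phi_i=I-2\Phi_k$.

Suppose the bipartition is $A|BC$. By (B2), $\langle u_ke_j^T,x\rangle\ge0$ for all $k,j$. Each
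column of $\hat g$ has at most one negative entry, and the modulus of that entry is at most
every other entry of the column. So the column is a nonnegative vector plus a nonnegative
multiple of some $u_k$. Hence $\langle\hat g,x\rangle\ge0$. For $B|AC$ we argue with rows.

Suppose the bipartition is $C|AB$. By (B2), $\langle u_ku_l^T,x\rangle\ge0$ for all $k,l$; these
are the PPT conditions for lattice states \cite{BFP}. It suffices to bound $\hat g$ from below
by an element of the cone generated by the $u_ku_l^T$. This cone is invariant under
transposition and under permutations of rows and of columns, so we only need to treat
$g_1,\dots,g_7$. Since $e_i+e_j=(u_k+u_l)/2$ when $\{i,j,k,l\}=\{0,1,2,3\}$, the cone contains
$R=(e_0+e_3)u_0^T$, $R'=(e_0+e_2)u_0^T$ and
\[
P=\frac{u_0u_1^T+u_1u_0^T}2=\mat{-1&1&0&0\\1&-1&0&0\\0&0&1&1\\0&0&1&1},\qquad
Q=P+u_2(e_2+e_3)^T=\mat{-1&1&1&1\\1&-1&1&1\\0&0&0&0\\0&0&2&2}.
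\]
Comparing entries gives
\[
\hat g_1\ge R,\qquad \hat g_2\ge P,\qquad 2\hat g_4\ge Q+R,\qquad \hat g_5\ge Q,\qquad
2\hat g_7=\sum_{k,l\in\{0,1,2\},\ k\ne l}u_ku_l^T,
\]
as well as
\begin{align*}
5\hat g_3&\ge P+R+R'+R^T+R'^T=\mat{-5&3&1&1\\3&-1&1&1\\1&1&3&3\\1&1&3&3},\\
3\hat g_6&\ge u_1u_2^T+2R+2R^T=\mat{-3&3&1&1\\1&-1&1&1\\3&1&-1&3\\1&3&1&5}.
\end{align*}
This covers all seven matrices.
\end{proof}

\begin{lemma}
\label{le:poly}
Let $\mathcal G$ be the set of real $3\times3$ matrices such that

(G1) every entry is at least $-1$;

(G2) any two entries at distinct positions of a line have a nonnegative sum;

(G3) every diagonal has sum at least $1$.

\noindent
Then every $g\in\mathcal G$ is entrywise at least some convex combination of members of $\cL$.
\end{lemma}

The proof is in the Appendix. We can now prove the theorem.

\medskip
\noindent\textbf{Proof of Theorem \ref{th:main}.}
By Lemma \ref{le:normal} we may replace $\alpha,\beta$ by $\alpha_\lambda,\beta_\mu$. Let
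$m=(\lambda_i\mu_j)_{i,j=1}^3$ and
\begin{equation}
\label{eq:delta}
\delta=\lambda_0\mu_0-\lambda_0M-\Lambda\mu_0=\mathcal C(\alpha)\mathcal C(\beta)-\Lambda M .
\end{equation}
Condition (iii) says that $\delta>\gamma$. We have
$\tr[W_g(\alpha_\lambda\ox\beta_\mu)]=\langle g,m\rangle-\delta$, so (iii) implies (ii) by
Lemma \ref{le:witness}. Clearly (ii) implies (i). It remains to show that
$\alpha_\lambda\ox\beta_\mu$ is biseparable when $\delta\le\gamma$.

We identify a $4\times4$ matrix $x$ with the operator $\sum x_{ij}\Phi_i\ox\Phi_j$. By (B1) and
(B3), dominoes and permutation matrices are biseparable. We shall write
$(\lambda_i\mu_j)_{i,j=0}^3$ as a nonnegative combination of them.

\emph{Step 1: the inner block.} Consider all decompositions of the $3\times3$ matrix $m$ as
\begin{equation}
\label{eq:lp}
m=\sum_\pi t_\pi P_\pi+\sum_Dr_DD+n,\qquad t_\pi\ge0,\quad r_D\ge0,\quad n\ge0,
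\end{equation}
where $P_\pi$ runs over permutation matrices and $D$ over dominoes. Put $t=\sum_\pi t_\pi$ and
$\nu=\sum_{ij}n_{ij}$, and let $\gamma^*$ be the maximum of $t-\nu$. This linear program is
feasible and bounded. Its dual is to minimize $\langle g,m\rangle$ over $g\in\mathcal G$. Since
$m\ge0$, strong duality and Lemma \ref{le:poly} give $\gamma^*\ge\gamma\ge\delta$.

\emph{Step 2: reduction to $\delta=\gamma^*$.} Raising $\lambda_0$ does not change $m$. It
raises $\delta$ at the positive rate $\mu_0-M$. So some $\lambda_0'\ge\lambda_0$ gives
$\delta=\gamma^*$. The state $\alpha_\lambda$ is a convex combination of the state with weight
$\lambda_0'$ and the state with weight $\Lambda$ on $\Phi_0$. The latter is
$\sum_{i\ge1}\lambda_i(\Phi_0+\Phi_i)$, which is separable. Hence it suffices to treat the case
$\delta=\gamma^*$.

\emph{Step 3: the border.} Take an optimal decomposition \eqref{eq:lp}, so that
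$t-\nu=\delta$. Keep its dominoes. Extend each $P_\pi$ to a $4\times4$ permutation matrix by a
one at position $(0,0)$. Replace each term $n_{ij}E_{ij}$ by $n_{ij}(E_{ij}+E_{0j})$, a multiple
of a domino. This does not exceed the weight at $(0,j)$, because
\[
\sum_{i=1}^3n_{ij}\le\Lambda\mu_j\le\lambda_0\mu_j .
\]
The six positions $(0,j)$ and $(i,0)$ with $i,j\ge1$ now have a total unused weight of
$\lambda_0M+\Lambda\mu_0-\nu$. We pair all of it with $(0,0)$, using the dominoes
$E_{00}+E_{0j}$ and $E_{00}+E_{i0}$. The weight placed on $(0,0)$ is then
\[
t+\lambda_0M+\Lambda\mu_0-\nu=\delta+\lambda_0M+\Lambda\mu_0=\lambda_0\mu_0
\]
by \eqref{eq:delta}. All sixteen entries are reproduced, so the state is biseparable.
\hfill$\square$
\medskip

The decomposition into pairs of basis states is in the spirit of \cite{GJMW}, which treats
four-qubit graph-diagonal states with one qubit per party. For independent sources,
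condition (iii) needs only the tomography of each source separately. The following examples
show how it is used.

\begin{example}
\upshape
If both states are Werner states, then $m_{ij}=\Lambda M/9$. The smallest sum of entries in
$\cL$ is $3$, so (iii) reads $\mathcal C(\alpha)\mathcal C(\beta)>\frac43\Lambda M$. For equal
states this is $v>1/\sqrt3$. Hence the witness of \cite{CPV} is optimal.
\end{example}

\begin{example}
\upshape
Let $\alpha$ have rank two, the case studied in \cite{Sun2}. Then $\lambda_2=\lambda_3=0$. Every
row of a member of $\cL$ is at least $c$ times a permutation of $(-1,1,1)$, for some
$c\in[0,1]$. The rows $(0,0,0)$ and $(-1,1,1)$ both occur. So
$\gamma=\lambda_1\min\{0,\mu_2+\mu_3-\mu_1\}$, and $\alpha\ox\beta$ is GE if and only if
\[
\mathcal C(\alpha)\,\mathcal C(\beta)>\lambda_1\min\{\mu_1+\mu_2+\mu_3,\ 2\mu_2+2\mu_3\}.
\]
\end{example}

\begin{example}
\upshape
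Let $\alpha=\beta$ be Bell diagonal with weights proportional to $(25,8,2,2)$. In these units
$\mathcal C(\alpha)\mathcal C(\beta)=169$, $\Lambda M=144$ and $\langle g_3,m\rangle=48/5$. So
the product is GE. Twirling both factors into isotropic states gives a biseparable product,
because $169<\frac43\cdot144$. The witnesses of \cite{QTY} are invariant under this twirl, so
none of them detects the state.
\end{example}

\section{Higher dimensions and four parties}
\label{sec:beyond}

We begin with Werner states \cite{Wer} of arbitrary dimensions. Let $A,C_1$ have dimension $d_1$
and $B,C_2$ have dimension $d_2$, where $2\le d_1\le d_2$. On the $k$th pair, let $F_k$ be the
swap, $P_k^\pm=(I\pm F_k)/2$ and $\tau_k^\pm=P_k^\pm/\tr P_k^\pm$. The Werner state is
$\rho_w(p,d)=(I+pF)/(d^2+pd)$ with $p\in[-1,1]$. We treat all states invariant under
$U\ox U\ox V\ox V$, a family whose bipartite separability was studied in \cite{VW}.

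\begin{theorem}
\label{th:werner}
Let $\rho=\sum_{a,b=\pm}w_{ab}\,\tau_1^a\ox\tau_2^b$ with $w_{ab}\ge0$, and let
$\kappa=(d_1-1)/(d_1+1)$. Then $\rho$ is GE if and only if it is not a PPT mixture, if and only
if
\begin{equation}
\label{eq:w}
w_{--}>w_{+-}+w_{-+}+\kappa\,w_{++}.
\end{equation}
In particular, $\rho_w(p_1,d)\ox\rho_w(p_2,d)$ is GE if and only if
\begin{equation}
\label{eq:p}
(1-p_1)(1-p_2)>2+\frac2d .
\end{equation}
\end{theorem}

\begin{proof}
Let $W=-P_1^-\ox P_2^-+P_1^+\ox P_2^-+P_1^-\ox P_2^++\kappa P_1^+\ox P_2^+$. Then \eqref{eq:w}
says that $\tr(W\rho)<0$. The operator $W-F_1\ox P_2^-$ is positive semidefinite, and so is the
partial transpose of $F_1\ox P_2^-$ on $A$. So $W$ is nonnegative on states that are PPT across
$A|BC$. The same argument works for $B|AC$. For $C|AB$, expanding the projectors gives
\[
\frac{2(d_1+1)}{d_1}\,W=(I+F_1)\ox(I-F_2)+2\Big(I-\frac{F_1}{d_1}\Big)\ox F_2 .
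\]
The first term is positive semidefinite. The partial transpose of the second on $C$ is
$2d_2(I-\Omega_1)\ox\Omega_2$, where $\Omega_k$ projects onto a maximally entangled state. Hence
\eqref{eq:w} implies that $\rho$ is not a PPT mixture, and therefore that it is GE.

For the converse, recall that $\tau_k^+$ and $\tau_k^-+\tau_k^+$ are separable \cite{Wer}. Let
$|\omega\rangle=d_1^{-1/2}\sum_{i=1}^{d_1}|ii\rangle$. The vector
$|\omega\rangle_{AB}|\omega\rangle_{C_1C_2}$ is fixed by $F_1\ox F_2$, and it has
$\langle F_1\rangle=\langle F_2\rangle=1/d_1$. So its twirl is proportional to
\begin{equation}
\label{eq:smolin}
\kappa\,\tau_1^-\ox\tau_2^-+\tau_1^+\ox\tau_2^+ ,
\end{equation}
and this state is separable across $C|AB$. If \eqref{eq:w} fails, then
$w_{--}=\theta(w_{+-}+w_{-+}+\kappa w_{++})$ with $0\le\theta\le1$. Thus
\[
\rho=w_{+-}(\theta\tau_1^-+\tau_1^+)\ox\tau_2^-+w_{-+}\,\tau_1^-\ox(\theta\tau_2^-+\tau_2^+)
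+w_{++}(\theta\kappa\,\tau_1^-\ox\tau_2^-+\tau_1^+\ox\tau_2^+).
\]
The three terms are separable across $A|BC$, $B|AC$ and $C|AB$, respectively.

Finally let $d_1=d_2=d$ and $p_1,p_2<1$. Then $\rho_w(p_k,d)\propto\tau_k^-+x_k\tau_k^+$ with
$1+\kappa x_k=2/(1-p_k)$. Condition \eqref{eq:w} becomes
$(1+\kappa x_1)(1+\kappa x_2)<1+\kappa$, which is \eqref{eq:p}. If some $p_k=1$, then the product
is biseparable and \eqref{eq:p} fails.
\end{proof}

For two equal two-qubit Werner states the exact range is therefore $p<1-\sqrt3\approx-0.732$,
compared with $p\le-0.94066$ in \cite{Sun1}. That paper also considers
$x\,\rho_w(p_1,2)\ox\rho_w(p_2,2)+(1-x)I/64$ on $\mathbb C^4\ox\mathbb C^4\ox\mathbb C^4$.
Projecting $A$ and $B$ onto their qubit subspaces removes only a fully separable term. Since
$\tr W=8$ for qubits, Theorem \ref{th:werner} shows that this state is GE exactly when
\[
x\,\frac{(1-p_1)(1-p_2)-3}{(2+p_1)(2+p_2)}>\frac{1-x}8 .
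\]
For $p_1=p_2=-1$ the threshold is $x>1/9$, compared with $x>0.902646$ in \cite{Sun1}.

Next we drop all assumptions of symmetry and dimension, and ask for which $\alpha$ the
conjecture of \cite{SC} is true.

\begin{theorem}
\label{th:range}
(i) Suppose the range of $\alpha$ is spanned by product vectors, and let $\beta_0$ be any
entangled state. Then there is $s>0$ such that $\beta=I+s\beta_0$ is entangled and
$\alpha\ox\beta$ is biseparable.

(ii) The state $\alpha\ox\beta$ is GE for every entangled $\beta$ if and only if the range of
$\alpha$ is not spanned by product vectors.
\end{theorem}

\begin{proof}
(i) There is a separable operator $S$ with the same range as $\alpha$. After rescaling $S$, we
can choose $t\in(0,1)$ so that
\[
X=\frac{\alpha-S}{1-t},\qquad Y=\frac{S-t\alpha}{1-t}
\]
are both positive semidefinite. Then $X+Y=\alpha$ and $tX+Y=S$. Let $s_0$ be the largest number
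for which $I+s_0\beta_0$ is separable. It is positive because $I$ is interior to the separable
cone, and finite because $\beta_0$ is entangled. Put $s=s_0/(1-t)>s_0$. Then $\beta$ is
entangled and
\[
\alpha\ox\beta=S\ox s\beta_0+X\ox(I+s_0\beta_0)+Y\ox I .
\]
Each term has a separable factor.

(ii) The ``if'' part is the range theorem of \cite{SC}, also stated as Theorem 4 of \cite{Sun1}.
The ``only if'' part follows from (i).
\end{proof}

If $\beta_0$ is PPT, then so is $\beta$. Hence every PPT entangled state whose range is spanned
by product vectors violates the conjecture, even with a PPT entangled partner.

In Theorems \ref{th:main} and \ref{th:werner} every PPT mixture is biseparable. We now show that
this fails as soon as a third source is added. Up to local unitaries and normalization, the
state $\rho_w(p,2)$ with $p<1$ is $\Phi+x\tau$. Here $\Phi$ projects onto
$(|00\rangle+|11\rangle)/\sqrt2$, $\tau=(I-\Phi)/3$ and $x=3(1+p)/(1-p)$.

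\begin{theorem}
\label{th:three}
Let four parties be joined in a path or a star by three links in the states $\Phi+x_e\tau$,
where $x_e\ge0$. The network state is GE if and only if
\begin{equation}
\label{eq:three}
x_1+x_2+x_3+\tfrac13(x_1x_2+x_1x_3+x_2x_3)<1 .
\end{equation}
\end{theorem}

\begin{proof}
For a set $S$ of links, let $\Pi_S=\bigotimes_{e\in S}(I-\Phi)\ox\bigotimes_{e\notin S}\Phi$.
Put
\[
W=-\Pi_\emptyset+\sum_{|S|=1}\Pi_S+\frac13\sum_{|S|=2}\Pi_S .
\]
Then \eqref{eq:three} says that $W$ has negative expectation in the network state. We show that
$\langle\psi|W|\psi\rangle\ge0$ whenever $\psi$ is a product vector across some bipartition. We
use weight enumerators, as in \cite{Rai}.

Let $T\ne\emptyset$ be the set of links that cross the bipartition, and let
$a_S=\langle\psi|\Pi_S|\psi\rangle\ge0$. Each link outside $T$ lies on one side of the
bipartition. Projecting these links onto $\Phi$ therefore leaves a product vector $\phi\ox\chi$,
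with $\phi,\chi\in(\mathbb C^2)^{\ox|T|}$. Put $X=\phi\chi^T$. For $S\subseteq T$ we have
\[
a_S=2^{-|T|}\sum_\sigma|\tr(\sigma X)|^2,
\]
where $\sigma$ runs over the Pauli strings whose support is exactly $S$. For $J\subseteq T$, the
partial trace $Y=\tr_{T\setminus J}X$ has rank at most $2^{|T|-|J|}$. The orthogonality of Pauli
strings and the bound $|\tr Y|^2\le(\operatorname{rank}Y)\tr(Y^\dagger Y)$ give
\[
\sum_{S\subseteq J}a_S=2^{|J|-|T|}\tr(Y^\dagger Y)\ge2^{2|J|-|T|}\,a_\emptyset .
\]
If $|T|\le2$, we take $J=T$. This gives $a_e\ge a_\emptyset$ for $T=\{e\}$, and
$a_e+a_f+a_{ef}\ge3a_\emptyset$ for $T=\{e,f\}$. If $|T|=3$, we add the inequalities for the
three sets $J$ of size two. This gives $2\sum_ea_e+\sum_{e<f}a_{ef}\ge3a_\emptyset$. In each case
$\langle\psi|W|\psi\rangle\ge0$.

Conversely, suppose that the left side of \eqref{eq:three} equals $1/\theta\ge1$. The network
state is
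\begin{equation}
\label{eq:dec}
\sum_ex_e(\theta\Phi+\tau)_e\ox\Phi\ox\Phi
+\sum_{e<f}x_ex_f\Big(\frac\theta3\,\Phi\ox\Phi+\tau\ox\tau\Big)_{ef}\ox\Phi
+x_1x_2x_3\,\tau^{\ox3}.
\end{equation}
In a tree, every nonempty set of links is exactly the set crossing some bipartition. The terms
of the first sum are separable across the bipartition crossed by $e$. Those of the second sum
are separable across the bipartition crossed by $e$ and $f$. This follows from
\eqref{eq:smolin} with $d_1=d_2=2$, since $\Phi$ and $\tau$ are symmetric in the two ends of a
link. The last term is fully separable.
\end{proof}

For three equal links, the state is GE exactly when $x^2+3x<1$, that is,
\[
p<10-3\sqrt{13}\approx-0.81665 .
\]
On the other hand, it is a PPT mixture when $(1+x/3)^3\ge4/3$ \cite{QTY}, that is, when
$p\ge1-\sqrt[3]6\approx-0.81712$. To see this directly, note that
$\frac19\Phi^{\ox3}+\tau^{\ox3}$ is PPT across the bipartition crossed by all three links, so
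the last term of \eqref{eq:dec} can also absorb part of $\Phi^{\ox3}$. Between the two values
the state is a GE PPT mixture. The interval is short, but no fully decomposable witness detects
any state in it.

\section{Conclusions}
\label{sec:con}

We have determined when two two-qubit sources create genuine tripartite entanglement. The answer
depends only on their Wootters numbers and is given by seven bilinear inequalities, up to
relabeling. We have also found the exact regions for two Werner states of any dimensions and for
three two-qubit Werner states on a tree. In addition, we have characterized the states that
satisfy the conjecture of \cite{SC} with every entangled partner.

Two problems remain open. The first is an exact condition for one two-qubit state and one
arbitrary state of higher dimension. The second is the exact threshold for trees with four or
more links. Theorem \ref{th:three} suggests that it requires information on weight enumerators
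beyond the partial transpose.

\appendix
\section{Proof of Lemma \ref{le:poly}}

We say that a matrix has \emph{level} $s$ if it is entrywise at least a nonnegative combination
of members of $\cL$ with total weight $s$. Levels add under nonnegative combinations. We must
show that every $g\in\mathcal G$ has level $1$. A \emph{cover} is the indicator matrix of a line
or of a $2\times2$ submatrix. The covers are the members of $\cL$ that come from $g_1$ and
$g_2$. We use the following case of Fulkerson's blocking theory \cite{Ful}.

\smallskip
(F) \emph{If $h\ge0$ is a $3\times3$ matrix whose diagonal sums are all at least $s\ge0$, then
$h$ is at least a nonnegative combination of covers with total weight $s$.}
\smallskip

Indeed, otherwise a separating matrix $m\ge0$ satisfies $\langle m,h\rangle<st$, where $t$ is
the least weight of $m$ on a cover. The weight of $m$ on every $a\times b$ submatrix is at least
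$(a+b-3)t$. By the max-flow min-cut theorem, $m\ge tD$ for some doubly stochastic matrix $D$.
Birkhoff's theorem then gives $\langle m,h\rangle\ge ts$, a contradiction.

By (G2), the negative entries of $g$ lie in distinct rows and columns. By (G3), there are at
most two of them. If there are none, (F) finishes the proof. Otherwise we permute rows and
columns to reach one of two cases.

\medskip
\emph{Case 1: the only negative entry is $g_{11}=-c$, with $0<c\le1$.} Let
\[
X=\mat{-1&1&1\\1&0&0\\1&0&0},\qquad h=g-cX .
\]
By (G2), $h\ge0$, and $h_{11}=0$. By (G3), the two diagonals of $h$ through $(1,1)$ have sums at
least $1+c$, and the other four have sums at least $1-2c$.

Call the indicator matrix of a row or column of the lower right $2\times2$ block a
\emph{half-line}. We write $\ell$ for a convex combination of half-lines. If that block is
nonnegative and both of its diagonal sums are at least $r$, then it is at least $r\ell$ for some
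$\ell$. This is because any entry of one diagonal and any entry of the other form a half-line.
By the definitions of $g_5$, $g_4$ and $g_3$, the matrices $X+2\ell$, $X+3\ell$ and $X+3g_2$
have levels $1$, $2$ and $5$.

If $c\ge1/2$, then
\[
g\ge cX+(1+c)\ell=(2c-1)(X+2\ell)+(1-c)(X+3\ell),
\]
and the right side has level $1$.

If $c<1/2$, use (F) to write $h$ as covers of total weight $1-2c$ plus a matrix $h'\ge0$. None
of these covers contains $(1,1)$. Let $b$ be the weight of $g_2$ among them. The cover $g_2$
meets each diagonal through $(1,1)$ twice, and every other cover avoiding $(1,1)$ meets it once.
So $h'$ has sums at least $3c-b$ on these two diagonals. With $b'=\min\{b,3c\}$ we obtain
\[
g\ge\frac{b'}3(X+3g_2)+\Big(c-\frac{b'}3\Big)(X+3\ell)+(\text{covers of total weight }1-2c-b').
\]
The level is $5b'/3+2(c-b'/3)+(1-2c-b')=1$.

\medskip
\emph{Case 2: the negative entries are $g_{11}=-c$ and $g_{22}=-d$, with $0<d\le c\le1$.} Let
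\[
N(s,c,d)=\mat{-c&c&c\\c&-d&d\\c&d&s+c+d},\qquad h=g-N(1,c,d).
\]
By (G2) and (G3), $h\ge0$, and $h_{11}=h_{22}=0$. Moreover (G3) gives
\begin{gather*}
h_{23}+h_{32}\ge1+c-2d,\qquad h_{13}+h_{31}\ge1-2c+d,\\
h_{12}+h_{23}+h_{31}\ge1-2c-d,\qquad h_{13}+h_{21}+h_{32}\ge1-2c-d .
\end{gather*}
Put $s=\min\{1,2c+d\}$ and $r=1-s$. All diagonal sums of $h+rE_{33}$ are at least $r$. By (F),
this matrix equals covers of total weight $r$ plus a matrix $h'\ge0$.

These covers avoid $(1,1)$ and $(2,2)$. So each is row $3$, column $3$, $\{1,3\}\times\{2,3\}$
or $\{2,3\}\times\{1,3\}$. Each of them contains exactly one of $(2,3),(3,2)$ and exactly one of
$(1,3),(3,1)$. Hence $g=N(s,c,d)+h'+(\text{covers of total weight }r)$, where
\[
h'_{23}+h'_{32}\ge s+c-2d\ge0,\qquad h'_{13}+h'_{31}\ge\max\{0,\,s-2c+d\}.
\]
It therefore suffices to show that
\[
Z(s,c,d)=N(s,c,d)+(s+c-2d)\,Y+\max\{0,\,s-2c+d\}\,Y'
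\]
has level $s$ for each $Y\in\{E_{23},E_{32}\}$ and each $Y'\in\{E_{13},E_{31}\}$.

The triple $(s,c,d)$ lies in the cone $0\le d\le c\le s\le2c+d$. The plane $s=2c-d$ divides this
cone into two cones, and $Z$ is linear on each. One is generated by $(1,1,0)$, $(2,1,0)$ and
$(1,1,1)$. The other is generated by $(2,1,0)$, $(1,1,1)$ and $(3,1,1)$. Up to transposition,
\[
Z(1,1,0)=g_5,\qquad Z(2,1,0)=2g_4,\qquad Z(1,1,1)=g_7,\qquad
Z(3,1,1)\in\{3g_6,\ g_7+2g_1\}.
\]
In each case the level equals the first argument. So $Z(s,c,d)$ has level $s$, and $g$ has level
$r+s=1$. \hfill$\square$

\end{document}
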